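\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon\varepsilon
\def\N{\mathbb N}
\def\R{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Consistency of Change Point Estimation for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D.~Ryabko and B.~Ryabko showed that a change from one stationary ergodic process to another can be located, almost surely up to $o(n)$, by cutting the sample where its two parts are farthest apart in empirical distributional distance. We give a short proof of this theorem from the ergodic theorem. The frequencies of any long piece of the sample lie close to the line segment joining the two process distributions, and two points of a segment can be as far apart as its endpoints only if they are the endpoints. Their results on goodness-of-fit testing and process classification follow from the same lemma.
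\end{abstract}

\section{Introduction}

{\bf Overview.}
The paper \cite{rr} solves three statistical problems for arbitrary stationary ergodic data: goodness-of-fit testing, process classification and change point estimation. The first two solutions follow directly from the consistency of the empirical distributional distance. The third, \cite[Theorem~3]{rr}, takes most of the work, and it is the one whose proof we simplify. The new proof consists of Lemma~\ref{lem} and the argument after Theorem~\ref{th:chp}. The other two results are included for completeness, with essentially their original proofs.

\noindent{\bf Change point estimation.}
A sample of length $n$ is produced by one process up to an unknown time $k$ and by a different process afterwards. Both parts have length linear in $n$. There is no mixing assumption, and the marginals of any given dimension may coincide. The estimate $\hat k$ is the cut that maximizes the distance between the two resulting pieces, and the claim is that $|\hat k-k|=o(n)$ almost surely. We prove this for the same distance and the same estimator, under the same or weaker hypotheses. Two details in \cite{rr} need correction as printed, namely an endpoint of the search interval and a non-strict inequality in the goodness-of-fit test; see Remarks~\ref{rem:gof} and~\ref{rem:range}.

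\noindent{\bf Related work.}
The proof in \cite{rr}, which reappears in \cite[Theorem~4.3]{book}, truncates the series defining the distance and singles out a cube on which the processes differ. It then rules out underestimates by a chain of $\epsilon$-bounds, and leaves overestimates to an analogous argument. Khaleghi and Ryabko \cite{kr1,kr2} treat several change points. The first lemma of \cite{kr2} is a close relative of ours: it concerns long segments generated mostly by one process.

Estimators that maximize a norm of the difference of two empirical distributions were studied for independent data by Carlstein \cite{c} and D\"umbgen \cite{du}. Carlstein and Lele \cite{cl} considered ergodic data with different marginals, and Ben Hariz, Wylie and Zhang \cite{bwz} considered data with decaying correlations. The usual argument in this literature, written out in \cite[Section~4.1]{bwz}, has three steps. One computes a deterministic criterion with two branches, shows that its maximum is well separated, and bounds the supremum of the random remainder.

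\noindent{\bf Methodology.}
We view frequencies and distributions as points of one normed space. A long piece of the sample is then close to a mixture of the two distributions, with weights given by the shares of its letters that come from each process. If $u$ and $v$ are the shares of the second process to the left and to the right of a cut, the distance between the pieces is asymptotically proportional to $v-u$. Counting the letters on the wrong side of the cut shows that its relative error is at most $1-(v-u)$, and this finishes the proof. No series is truncated and no cube is singled out. The branches of the criterion are never computed, and underestimates and overestimates are handled by one identity.

The ingredients are known. Treating a segment as a difference of two prefixes is done in \cite{rr,kr2}, and mixtures of the two distributions already occur in \cite{rr}. Using homogeneity of a norm, and comparing the criterion at $\hat k$ and at $k$, are standard steps \cite{du,bwz}. Our contribution is the shorter argument assembled from them.

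\section{Preliminaries}

Processes are real-valued, and a word is a finite sequence of reals, called its letters. The length of a word $W$ is $|W|$. For $r,l\in\N$ let $B^{r,l}$ be a partition of $\R^r$ into cubes of side $h_l$, where $h_l\to0$. Let $B_1,B_2,\dots$ list the cubes of all these partitions, and fix positive weights $w_i$ with $\sum_i w_i<\infty$.

For a cube $B$ of dimension $r$, let $N(W,B)$ be the number of its occurrences in $W$, that is, the number of blocks of $r$ consecutive letters of $W$ that belong to $B$. The frequency of $B$ is
$$
\nu(W,B):=\frac{N(W,B)}{|W|-r+1}
$$
if $|W|\ge r$, and $0$ otherwise. We write $\nu(W)$ for the function $B\mapsto\nu(W,B)$. Likewise, a process distribution $\rho$ defines the function $\rho(B):=\rho((X_1,\dots,X_r)\in B)$.

We use the ergodic theorem \cite{bil} in the following form. If $X_1,X_2,\dots$ has a stationary ergodic distribution $\rho$, then with probability~1
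\begin{equation}\label{eq:erg}
\nu((X_1,\dots,X_n),B_i)\to\rho(B_i)\quad\text{for every } i.
\end{equation}

\begin{definition}[distributional distance and its estimates \cite{gray,rr}]
For a bounded function $f$ on the cubes put $\|f\|:=\sum_i w_i|f(B_i)|$. For process distributions $\rho,\rho'$ and words $U,V$ let
$$
d(\rho,\rho'):=\|\rho-\rho'\|,\quad \hat d(U,\rho):=\|\nu(U)-\rho\|,\quad \hat d(U,V):=\|\nu(U)-\nu(V)\|.
$$
\end{definition}

Distinct distributions are at positive distance. Indeed, a compactly supported continuous function on $\R^r$ is a uniform limit, as $l\to\infty$, of functions constant on the cubes of $B^{r,l}$. Hence the probabilities of the cubes determine all finite-dimensional distributions.

\begin{lemma}\label{lem}
Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ have stationary ergodic distributions $\rho_X$ and $\rho_Y$, and put $\mu_c:=(1-c)\rho_X+c\rho_Y$. Fix a realization for which both sequences satisfy~\eqref{eq:erg}, and fix $\epsilon>0$. Let $W_n$ be a segment of $(X_1,\dots,X_n)$ followed by a segment of $(Y_1,\dots,Y_n)$, either of which may be empty. Suppose that $|W_n|\ge\epsilon n$ for large $n$, and let $c_n$ be the share of the letters of $W_n$ taken from $Y$. Then
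$$
\|\nu(W_n)-\mu_{c_n}\|\to0.
$$
\end{lemma}

\begin{proof}
Fix a cube $B$ of dimension $r$ and omit it from the notation $N$. By~\eqref{eq:erg}, for each $\delta>0$ there is a constant $C$ such that $|N(X_1,\dots,X_j)-j\rho_X(B)|\le\delta j+C$ for all $j$. Cutting a word in two destroys fewer than $r$ occurrences of $B$. Subtracting one prefix from another therefore gives
$$
N(X_{i+1},\dots,X_j)=(j-i)\rho_X(B)+o(n)\qquad(0\le i\le j\le n),
$$
where the bound $o(n)$ does not depend on $i$ or $j$. The same holds for $Y$. Cutting $W_n$ into its two segments, we get
$$
N(W_n)=|W_n|\,\mu_{c_n}(B)+o(n).
$$
Since $|W_n|\ge\epsilon n$, division by $|W_n|-r+1$ yields $\nu(W_n,B)-\mu_{c_n}(B)\to0$. These differences are at most $1$ in absolute value and the weights are summable, so the lemma follows by dominated convergence.
\end{proof}

The realization is fixed before the words $W_n$ are chosen, so these words may depend on the data. The special case $W_n=(X_1,\dots,X_n)$ gives
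\begin{equation}\label{eq:cons}
\hat d((X_1,\dots,X_n),\rho_X)\to0\quad\text{a.s.}
\end{equation}

\begin{remark}
All the results also hold for the alternative distance of \cite[Remark~1]{rr}. It corresponds to the norm $\|f\|':=\sum_{r,l}w_{r,l}\sum_{B\in B^{r,l}}|f(B)|$, with positive summable $w_{r,l}$. Only the last step of the lemma changes. On each partition $\nu(W_n)$ has total mass at most $1$ and $\mu_{c_n}$ has total mass $1$, so
$$
\|\nu(W_n)-\mu_{c_n}\|'\le2\,\|(\mu_{c_n}-\nu(W_n))^+\|'.
$$
The positive part is bounded by $\rho_X+\rho_Y$, which has finite norm, and dominated convergence applies again.
\end{remark}

\section{Main results}

\subsection{Goodness-of-fit test}

Given a stationary ergodic distribution $\rho$, we test the hypothesis that it generated the sample $X=(X_1,\dots,X_n)$.

\begin{definition}[goodness-of-fit test]
For $\alpha\in(0,1)$ let
$$
\gamma_n:=\inf\{\delta:\rho(\hat d(X,\rho)\ge\delta)\le\alpha\}.
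$$
The test rejects the hypothesis if $\hat d(X,\rho)>\gamma_n$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{rr}}]\label{th:gof}
Under $\rho$ the probability of rejection is at most $\alpha$ for every $n$. Under any stationary ergodic $\rho'\ne\rho$, almost surely the test rejects for all large $n$.
\end{theorem}

\begin{proof}
The rejection event is the increasing union of the events $\{\hat d(X,\rho)\ge\gamma_n+1/j\}$, $j\in\N$, each of $\rho$-probability at most $\alpha$. Applying~\eqref{eq:cons} to $\rho$ shows that $\gamma_n\to0$. Applying it to $\rho'$ shows that $\hat d(X,\rho)\to d(\rho',\rho)>0$ with $\rho'$-probability~1.
\end{proof}

\begin{remark}\label{rem:gof}
In \cite{rr} the test also rejects when $\hat d(X,\rho)=\gamma_n$. Its size can then exceed $\alpha$: if $\rho$ is concentrated on a constant sequence, this equality has probability~1.
\end{remark}

\subsection{Process classification}

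Let $X$, $Y$ and $Z$ be initial segments of stationary ergodic sequences with distributions $\rho_X\ne\rho_Y$ and $\rho_Z\in\{\rho_X,\rho_Y\}$.

\begin{definition}[classifier]
The classifier answers $\rho_Z=\rho_X$ if $\hat d(X,Z)\le\hat d(Y,Z)$, and $\rho_Z=\rho_Y$ otherwise.
\end{definition}

\begin{theorem}[{\cite[Theorem~2]{rr}}]
Almost surely, the answer is correct whenever all three samples are long enough.
\end{theorem}

\begin{proof}
By~\eqref{eq:cons} and the triangle inequality, the two compared quantities tend almost surely to $d(\rho_X,\rho_Z)$ and $d(\rho_Y,\rho_Z)$. The limit belonging to the correct answer is zero, and the other is positive.
\end{proof}

\subsection{Change point problem}

Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ have stationary ergodic distributions $\rho_X\ne\rho_Y$. For each $n$ we observe
$$
Z=(X_1,\dots,X_k,Y_1,\dots,Y_{n-k}),
$$
where the change point $k=k(n)$ is unknown. A cut at $t$ divides $Z$ into $U^t:=(Z_1,\dots,Z_t)$ and $V^t:=(Z_{t+1},\dots,Z_n)$.

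\begin{definition}[change point estimator]
Given a set of integers $T_n$, let $\hat k$ be any maximizer of $\hat d(U^t,V^t)$ over $t\in T_n$.
\end{definition}

In the setting of \cite{rr}, it is known that $\alpha n<k<\beta n$ for large $n$, with $0<\alpha<\beta<1$. The theorem below then applies to the integers of $[\alpha n,\beta n]$, with $\epsilon=\min\{\alpha,1-\beta\}$. The ratio $k/n$ need not converge.

\begin{theorem}[{\cite[Theorem~3]{rr}}]\label{th:chp}
Suppose that $k\in T_n\subset[\epsilon n,(1-\epsilon)n]$ for some $\epsilon>0$ and all large $n$. Then $|\hat k-k|=o(n)$ almost surely.
\end{theorem}

\begin{proof}
Fix a realization for which both sequences satisfy~\eqref{eq:erg}, and put $D:=\|\rho_X-\rho_Y\|>0$. Take any sequence of cuts $t=t(n)\in T_n$. Let $u$ and $v$ be the shares of letters taken from $Y$ in $U^t$ and in $V^t$. Since $u=0$ or $v=1$, we have $u\le v$. Both words have length at least $\epsilon n$, so Lemma~\ref{lem} and the triangle inequality give
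\begin{equation}\label{eq:dist}
\hat d(U^t,V^t)=\|\mu_u-\mu_v\|+o(1)=(v-u)D+o(1).
\end{equation}
Exactly $|t-k|$ letters lie on the wrong side of the cut: the letters of $Y$ in $U^t$ and the letters of $X$ in $V^t$. Thus
\begin{equation}\label{eq:count}
|t-k|=tu+(n-t)(1-v)\le n\bigl(1-(v-u)\bigr).
\end{equation}
For $t=k$ we have $v-u=1$, so the distance in~\eqref{eq:dist} tends to $D$. For $t=\hat k$ the distance is at least as large, which by~\eqref{eq:dist} forces $v-u\to1$. Now~\eqref{eq:count} gives $|\hat k-k|=o(n)$.
\end{proof}

\begin{remark}\label{rem:range}
The search interval printed in \cite{rr} is $[\alpha n,n-\beta n]$. For $\beta\le1/2$ it contains $k$, and Theorem~\ref{th:chp} applies to it directly. For larger $\beta$ it can miss $k$ by a linear amount, for example when $\alpha=0.1$, $\beta=0.8$ and $k=\lfloor n/2\rfloor$. No estimate confined to it is then consistent.

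This is the only obstruction, because the hypothesis $k\in T_n$ can be weakened to the necessary condition that some $t\in T_n$ satisfies $|t-k|=o(n)$. For such $t$ the equality in~\eqref{eq:count} gives $u\to0$ and $v\to1$, so $t$ can replace $k$ as the competitor of $\hat k$ in the proof.
\end{remark}

\begin{remark}
The proof uses nothing about the data beyond~\eqref{eq:erg}. In particular, the independence of the two sequences assumed in \cite{rr} is unnecessary, as it is for the estimator of \cite{kr1}, and $k$ may depend on the data.
\end{remark}

\end{document}
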